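\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\overline{\mathbb B}}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
\numberwithin{equation}{section}

\begin{document}
\title[Complements of prescribed fat Cantor sets]{Proper holomorphic embeddings of complements of prescribed fat Cantor sets in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C\subset\PP^1$ be any Cantor set which has positive area in every neighbourhood of each of its points. We prove that $\PP^1\setminus C$ embeds properly holomorphically into $\C^2$. The same holds in every torus, and in any compact Riemann surface which embeds into $\C^2$ after finitely many density points of $C$ are removed.
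\end{abstract}
\maketitle

\section{Introduction}

\subsection{The main result}
Forster's Conjecture predicts that every open Riemann surface is biholomorphic to a closed complex curve in $\C^2$. Complements of Cantor sets form a basic test case. In the positive results so far \cite{Or,DW,AF}, the Cantor set is built together with the embedding: each generation of gaps is chosen after the preceding map is known. We treat Cantor sets which are given in advance.

Call a Cantor set $C$ in a Riemann surface \emph{everywhere fat} if $C\cap U$ has positive area for every open set $U$ meeting $C$.

\begin{thm}\label{main}
For every everywhere fat Cantor set $C\subset\PP^1$, the domain $\PP^1\setminus C$ admits a proper holomorphic embedding into $\C^2$.
\end{thm}

Di Salvo and Wold \cite{DW} consider the sets obtained from a square by removing central vertical and horizontal strips in turn. They embed the complement for some sequences of widths, selected during their induction. If the $n$-th step removes the proportion $t_n$ of each rectangle, then the resulting set is everywhere fat as soon as $\sum t_n<\infty$, because the pieces of one generation are congruent. So Theorem \ref{main} covers \emph{every} sequence of widths which leaves positive area. It also covers the Cartesian square of the Smith--Volterra--Cantor set. Moreover, it applies to any Cantor set of positive area after a null set is discarded, by passing to the support of the area measure.

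The proof extends to higher genus.

\begin{thm}\label{genus}
Let $C$ be an everywhere fat Cantor set in a compact Riemann surface $Y$. Suppose that $Y\setminus P_0$ admits an injective holomorphic immersion into $\C^2$ for some finite set $P_0$ of Lebesgue density points of $C$. Then $Y\setminus C$ admits a proper holomorphic embedding into $\C^2$.
\end{thm}

On a torus the hypothesis always holds, since a translate of $(\wp,\wp')$ embeds the complement of any point. For arbitrary $Y$, a plane model gives a finite set $P_0$ whose complement embeds, and the theorem applies to all everywhere fat Cantor sets having density one on $P_0$. Our method uses positive area in an essential way, and it leaves the case of a general Cantor set open.

The main new tool is a \emph{fold}. Near a density point of $C$ there is a holomorphic function on $\PP^1\setminus C$ which is close to the radial retraction of a small punctured disc onto its boundary. Folds let us map all of $\PP^1\setminus C$, non-injectively, into a bordered curve in $\C^2$. A small displacement normal to that curve then restores injectivity.

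\subsection{History}
Globevnik and Stens\o nes \cite{GS} embedded the finitely connected planar domains without punctures. Building on \cite{W}, Forstneri\v c and Wold proved that the interior of an embedded bordered curve embeds properly \cite{FW09}. They later treated circle domains in which all but finitely many punctures are limits of complementary discs \cite{FW13}. Kutzschebauch and Poloni \cite{KP} treated complements in $\PP^1$ of nonempty countable closed sets with at most two accumulation points.

The first Cantor set with properly embeddable complement is due to Orevkov \cite{Or}, and Di Salvo \cite{D} showed that it can have Hausdorff dimension zero. Forstneri\v c and Wold remark in the introduction of \cite{FW13} that this method does not seem to apply to a specific Cantor set. Examples of large area were found in \cite{DW}. Alarc\'on and Forstneri\v c \cite{AF} then constructed examples in every compact Riemann surface, with the image passing through a given closed discrete set. We know of no earlier theorem which applies to a prescribed Cantor set.

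We use several ideas from these papers. Sending exposed points to infinity by a rational shear comes from \cite{W,FW09}. Moving a compact part of the boundary by Anders\'en--Lempert theory and the rest by a shear comes from \cite[Lemma 1]{W} and \cite[Lemma 3.1]{FW13}. From \cite{AF} we take the use of natural boundaries to obtain polynomial convexity, and the plan of returning to a bounded map after each step. The estimates for Cauchy transforms are of a kind familiar from rational approximation.

\section{Preliminaries}

\subsection{Notation}
Until Section \ref{sec:genus} we fix an everywhere fat Cantor set $C\subset\C$ and put $\Omega=\PP^1\setminus C$. A M\"obius transformation reduces Theorem \ref{main} to this case.
\begin{itemize}
\item $D(a,r)$ is an open disc, $\mathbb D=D(0,1)$, $\B$ is the closed unit ball of $\C^2$, and $\pi_1,\pi_2$ are the coordinate projections. A vertical line is a fibre of $\pi_1$.
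\item $\mu$ is Lebesgue measure, and $\theta(a,\rho)=\sup_{r\le\rho}r^{-2}\mu(D(a,r)\setminus C)$. A \emph{density point} is a point $a$ with $\theta(a,\rho)\to0$ as $\rho\to0$. Almost every point of $C$ is one, so they are dense in $C$.
\item For bounded measurable $u$ with compact support,
$$Tu(z)=\frac1\pi\int\frac{u(\zeta)}{z-\zeta}\,d\mu(\zeta).$$
This function is continuous on $\PP^1$, vanishes at $\infty$, and satisfies $\bar\partial Tu=u$ and $|Tu|\le2\|u\|_\infty\,\mu(\{u\ne0\})^{1/2}$.
\item $d_{a,\rho}(z)=\max\{\rho-|z-a|,0\}\,\dfrac{z-a}{|z-a|}$. Thus $z+d_{a,\rho}(z)$ is the radial retraction onto the complement of $D(a,\rho)$.
\item For a map $G$ on $\Omega$ and a closed set $C'\subset C$, $\Cl(G,C')$ is the set of finite limits of $G$ along sequences tending to $C'$.
\end{itemize}

\subsection{Results}
We use the following facts of plane topology. A compact totally disconnected set can be covered by finitely many arbitrarily small Jordan domains with real analytic boundaries and disjoint closures. Such a set does not separate any domain. A closed set contained in a countable union of such sets is totally disconnected.

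We also need four results from several complex variables.

\begin{thm}\label{known}
Let $L\subset\C^2$ be compact and polynomially convex.
\begin{enumerate}[label=(\arabic*)]
\item (\cite{AL,FR}; see \cite[Theorem 4.12.1]{Fb}.) Let $\psi_t$, $0\le t\le1$, be a smooth isotopy of injective holomorphic maps from a neighbourhood of $L$ to $\C^2$, with $\psi_0=\id$ and every $\psi_t(L)$ polynomially convex. Then $\psi_1$ is a uniform limit on $L$ of automorphisms of $\C^2$.
\item (\cite{St}.) If $\Gamma$ is a finite union of smooth compact curves, then $\widehat{L\cup\Gamma}\setminus(L\cup\Gamma)$ is empty or a purely one-dimensional analytic subset of $\C^2\setminus(L\cup\Gamma)$.
\item (\cite{F94}.) The set $\C^2\setminus L$ is connected and simply connected.
\item (\cite{Th,RS}.) Let $M$ be an irreducible closed curve in a domain $W\subset\C^2$, and let $V$ be a closed analytic curve in $W\setminus M$. If $\overline V$ is analytic near one point of $M$, then it is analytic in $W$.
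\end{enumerate}
\end{thm}

Let $X$ be a compact bordered Riemann surface with real analytic boundary, possibly disconnected. A map $f$ to $\C^2$, holomorphic on the inner side of $\partial X$, is called \emph{inextendible} if $\pi_1f$ is holomorphic across $\partial X$ and nowhere locally constant, while $\pi_2f$ extends holomorphically across no point of $\partial X$. The second condition can be achieved by adding a small multiple of a function in $\mathcal C^1(X)\cap\mathcal O(X^\circ)$ with natural boundary $\partial X$. For circular boundaries such functions are given by gap series like $\sum4^{-k}\zeta^{2^k}$.

\begin{lem}\label{convex}
Let $P\subset X^\circ$ be finite, and let $f\colon X\setminus P\to\C^2$ be a proper inextendible $\mathcal C^1$ embedding, holomorphic in the interior. Let $L$ be a polynomially convex compact set. Let $A\subset X^\circ\setminus P$ be a finite disjoint union of smoothly bounded compact domains and smooth closed curves. Assume that $f^{-1}(L)\subset A^\circ$ and that every component of $X\setminus A$ meets $\partial X\cup P$. Then $L\cup f(A)$ is polynomially convex.
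\end{lem}

\begin{proof}
Put $\Gamma=f(\partial A)$ and $V=\widehat{L\cup\Gamma}\setminus(L\cup\Gamma)$. The hull of $L\cup\Gamma$ contains $f(A)$, so it suffices to show that the analytic curve $V$ lies in $f(A)$.

Let $V'$ be the union of the irreducible components of $V$ which contain the image of no open subset of $X^\circ$. Near a point of $\Gamma$, the image of $f$ is a smooth curve $M$, and $V'$ is analytic near the points of $M\setminus\Gamma$. By Theorem \ref{known}(4), $\overline{V'}$ is analytic in $\C^2\setminus L$. It is bounded, so the maximum principle puts it in $\widehat L=L$. Hence $V'=\emptyset$.

Every irreducible component of $V$ therefore contains $f(Z)$ for some component $Z$ of $X^\circ\setminus(P\cup\partial A\cup f^{-1}(L))$. Suppose that $Z\not\subset A$. Since $V$ is bounded, $Z$ does not approach $P$, so it adjoins an arc of $\partial X$. Near the image of a generic point of this arc, $V$ is a graph over the first coordinate. This extends $\pi_2f$ across that point, a contradiction. So $Z\subset A$. Then $f(Z)$ is closed in $\C^2\setminus(L\cup\Gamma)$, and it is the whole component.
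\end{proof}

\begin{lem}\label{move}
Let $L$ and $S$ be disjoint compact sets with $L\cup S$ polynomially convex. Suppose that $S$ is a finite disjoint union either of real analytic embedded circles or of biholomorphic images of closed bidiscs. Then for any $r>0$ there is $\psi\in\Aut\C^2$, arbitrarily close to $\id$ on $L$, with $\psi(S)\cap r\B=\emptyset$.
\end{lem}

\begin{proof}
We apply Theorem \ref{known}(1) to an isotopy which is the identity near $L$. Bidiscs are first shrunk within themselves until they are very small, and then translated out of $r\B$ along disjoint paths in $\C^2\setminus L$. By the Oka--Weil theorem, their union with $L$ stays polynomially convex.

In the other case let $c_0$ parametrize the circles. Theorem \ref{known}(3) and general position give an isotopy $c_t$ of embeddings into $\C^2\setminus L$ which ends outside $r\B$. Replace $c_t-c_0$ by a partial sum of its Fourier series. Then all $c_t$ are holomorphic embeddings near a fixed union $X$ of thin closed annuli, and $c_t(X)\cap L=\emptyset$.

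Now add $\eta t(v_1,v_2)$ to $c_t$. Here $\eta>0$ is small, $v_2$ has natural boundary $\partial X$, and $v_1$ has as natural boundary the boundary of slightly larger annuli. Then $c_t$ is inextendible for $t>0$. The union of $L$ with the moving circles is polynomially convex for $t>0$ by Lemma \ref{convex}, and for $t=0$ by hypothesis. Finally, holomorphic normal fields along the annuli, smooth in $t$, extend $c_t\circ c_0^{-1}$ to an isotopy of biholomorphic maps near $S$.
\end{proof}

The next lemma constructs the folds. The constants implied by $\lesssim$ in it are absolute.

\begin{lem}\label{fold}
Let $a$ be a density point, and suppose that $\theta(a,\rho)$ is less than a small absolute constant. There is a holomorphic function $q_{a,\rho}$ on $\PP^1\setminus(C\cap\overline D(a,\rho))$, vanishing at $\infty$, with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item The difference $q_{a,\rho}-d_{a,\rho}$ extends continuously to $\PP^1$, and
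$$|q_{a,\rho}-d_{a,\rho}|\lesssim\theta(a,\rho)^{1/2}\rho\,\min\{1,\rho/|z-a|\}.$$
\item For $r=2^{-N}\rho$ there are functions $u_r$, supported in $C\cap\{r\le|z-a|\le\rho\}$, such that $|u_r|\lesssim\rho/|z-a|$ and, for each $0<t<1$,
$$\limsup_{r\to0}\ \sup_{|z-a|\ge(1-t)r}|Tu_r-q_{a,\rho}|\le t\rho.$$
\end{enumerate}
\end{lem}

\begin{proof}
Take $a=0$. For $k\ge0$ put $r_k=2^{-k}\rho$, $\theta_k=\theta(0,r_k)$, $A_k=\{r_{k+1}\le|z|\le r_k\}$ and $v_k=-1_{A_k}/(2\bar z)$. Then
$$Tv_k=\log^+\frac{r_k}{|z|}-\log^+\frac{r_{k+1}}{|z|},\qquad T(1_Cv_k)(0)=\frac1{2\pi}\int_{C\cap A_k}\frac{d\mu}{|\zeta|^2}.$$
So there is $c_k=1+O(\theta_k)$ such that $g_k=c_kT(1_Cv_k)$ and $Tv_k$ both equal $\log2$ at $0$. The error $e_k=g_k-Tv_k$ is $O(\theta_k^{1/2})$. It is holomorphic off $A_k$ and vanishes at $0$ and $\infty$. The Schwarz lemma gives
$$|e_k(z)|\lesssim\theta_k^{1/2}\min\{|z|/r_k,\ r_k/|z|\},$$
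and hence
\begin{equation}\label{tail}
\sum_{k\ge N}|e_k(z)|\lesssim\theta_N^{1/2}\min\{1,\rho/|z|\}.
\end{equation}
Since $\theta_N\to0$, the sum $e=\sum e_k$ is continuous on $\PP^1$ and $e(0)=0$. The function $g=\sum g_k=\log^+(\rho/|z|)+e$ is holomorphic off $C\cap\overline D(0,\rho)$, and
$$z\exp g=(z+d_{0,\rho})\exp e,\qquad|z+d_{0,\rho}|=\max\{|z|,\rho\}.$$
Let $q_{0,\rho}$ be $z\exp g-z$ minus its value at $\infty$. Then $q_{0,\rho}-d_{0,\rho}$ is continuous, and it is $O(\theta_0^{1/2}\rho)$ by \eqref{tail}. The Schwarz lemma at $\infty$ gives (1).

Define $q^N$ in the same way from $g^N=\sum_{k<N}g_k$. It is continuous on $\PP^1$, and $u_r:=\bar\partial q^N=z\exp(g^N)\bar\partial g^N$ has the stated support and size. By Liouville's theorem $q^N=Tu_r$. Finally,
$$z\exp g^N=z\exp g\cdot\min\{1,|z|/r\}\cdot\exp\Big(-\sum_{k\ge N}e_k\Big).$$
Together with \eqref{tail} and $e(0)=0$, this gives (2).
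\end{proof}

\section{The Induction Step}\label{sec:ind}

We first describe the class of embeddings in which the induction takes place.

A function is \emph{admissible} if it is a finite sum $h=\sum\lambda_iq_{a_i,\rho_i}$, with $\lambda_i\ne0$ and the discs $\overline D(a_i,\rho_i)$ pairwise disjoint. We call these the \emph{discs} of $h$, and the $a_i$ its \emph{centres}. Put $\varphi_h(z)=z+h(z)$. Both $h$ and $\varphi_h$ are holomorphic off the discs and extend continuously off the centres. The cluster set of $\varphi_h$ at a centre is a round circle, called the \emph{limit circle}. The closure $\Gamma_h$ of the graph of $h|_\Omega$ is compact in $\PP^1\times\C$.

An \emph{admissible embedding} is a map
$$F(z)=\Phi(z,h(z)),\qquad z\in\Omega,$$
where $h$ is admissible and $\Phi$ is an injective holomorphic map from a neighbourhood of $\Gamma_h$ to $\C^2$. It is a bounded injective immersion.

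A density point $p$ outside the discs of $h$ is \emph{simple} for $h$ if there is $c>0$ with
$$|\varphi_h(z)-\varphi_h(p)|\ge c\min\{|z-p|,1\},\qquad z\in\Omega.$$
This survives uniformly small changes of $h$ which are holomorphic on a fixed neighbourhood of $p$.

Let $X$ be the complement in $\PP^1$ of finitely many open round discs with disjoint closures, called \emph{holes}. We say that $h$ is \emph{adapted} to $X$ if $\overline{\varphi_h(\Omega)}\subset X^\circ$, and the discs $D_i$ of $h$ correspond bijectively to the holes $H_i$ in such a way that:
\begin{itemize}
\item the limit circle at the centre of $D_i$ surrounds $H_i$;
\item there are pairwise disjoint closed discs $\Delta_i$ with $\overline{H_i}\cup\overline{\varphi_h(D_i\cap\Omega)}\subset\Delta_i^\circ$.
\end{itemize}

\begin{lem}\label{add}
Let $p_1,\dots,p_m$ be simple for $h$. Put $x_j=\varphi_h(p_j)$, $\lambda_j=\varphi_h'(p_j)$ and
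$$h^\rho=h+\sum_j\lambda_jq_{p_j,\rho/|\lambda_j|}.$$
For small $\rho$ this function is admissible, and as $\rho\to0$ we have $h^\rho-h=O(\rho)$ and the following.
\begin{enumerate}[label=(\arabic*)]
\item $|\varphi_{h^\rho}-x_j|\ge\rho-o(\rho)$ on $\Omega$, and $|\varphi_{h^\rho}-x_j|=\rho+o(\rho)$ on the new disc about $p_j$. The new limit circle has centre $x_j+o(\rho)$.
\item Given $k_j>1$, there are points $e_j$, simple for $h^\rho$, with $\varphi_{h^\rho}(e_j)=x_j+k_j\rho+o(\rho)$.
\end{enumerate}
\end{lem}

\begin{proof}
Regard $(\varphi_{h^\rho}-x_j)/\rho$ as a function of $\zeta=\lambda_j(z-p_j)/\rho$. By Lemma \ref{fold}(1) it converges to $\zeta+d_{0,1}(\zeta)$, uniformly for bounded $\zeta$, and it is holomorphic there for $|\zeta|>1$. It is uniformly large for large $|\zeta|$, because $p_j$ is simple and $h^\rho-h=O(\rho)$. This gives (1). It also shows that any density point with $\zeta=k_j+o(1)$ is simple for $h^\rho$. Such points exist because $C$ has density one at $p_j$.
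\end{proof}

The next lemma replaces the graph of $h$ by a bordered curve into which all of $\Omega$ can be folded.

\begin{lem}\label{unfold}
Let $h$ be admissible, let $P$ be a finite set of density points other than the centres of $h$, and let $\varepsilon>0$. There are a surface $X$ as above, a rational function $R$ and an admissible function $\tilde h$ such that:
\begin{enumerate}[label=(\arabic*)]
\item the poles of $R$ and the centres of $h$ lie in the holes, and $|R-h|<\varepsilon$ on $X$;
\item $|\tilde h|<\varepsilon$, and $\tilde h$ is adapted to $X$ with discs $\Delta_i$ of diameter less than $\varepsilon$;
\item each $p\in P$ is simple for $\tilde h$, and $\varphi_{\tilde h}(p)\notin\bigcup\Delta_i$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Holes at the old centres.} Write $h=\sum\lambda_iq_{a_i,\rho_i}$ and fix $0<t<1/2$ with $t\sum|\lambda_i|\rho_i<\varepsilon/4$. For small $r$ choose $r_i=2^{-N_i}\rho_i\in[r,2r]$. Put
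$$H_i=D(a_i,(1-t)r_i),\qquad C_1=C\setminus\bigcup_i D(a_i,r_i).$$
We may assume that $P\subset C_1$. Lemma \ref{fold}(2) gives a function $u$, supported in $C_1$, with $|Tu-h|<\varepsilon/4$ off $\bigcup H_i$. It satisfies $|u|\lesssim\sum_i1/\max\{|z-a_i|,r\}$, with a constant independent of $r$.

Let $\eta_i=(1-t/2)r_i$, $h_0=\sum q_{a_i,\eta_i}$ and $\varphi_0=\varphi_{h_0}$. Then
\begin{equation}\label{central}
\Big|h_0-\sum_id_{a_i,\eta_i}\Big|\le\beta r,\qquad\text{where }\beta\to0\text{ as }r\to0.
\end{equation}
The set $C_1$ has distance at least $tr/2$ from the discs of $h_0$. So for small $r$ and all $c\in C_1$, \eqref{central} and the Cauchy estimates give
\begin{equation}\label{lip}
\begin{aligned}
|h_0(z)-h_0(c)|&\le|z-c|/10&&\text{if }|z-c|\le tr/4,\\
|\varphi_0(z)-\varphi_0(c)|&\ge tr/8&&\text{if }|z-c|\ge tr/4.
\end{aligned}
\end{equation}

The poles of $R$ will lie in $\varphi_0(C_1)$, so we compare $Tu$ with
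$$T_0u(x)=\frac1\pi\int\frac{u(\zeta)}{x-\varphi_0(\zeta)}\,d\mu(\zeta).$$
We use two elementary bounds, the second of which follows by scaling:
\begin{gather*}
\Big|\frac1\alpha-\frac1{\alpha'}\Big|\le2|\alpha-\alpha'|^{1/4}\big(|\alpha|^{-5/4}+|\alpha'|^{-5/4}\big),\\
\sup_x\int_\C\frac{d\mu(\zeta)}{\max\{|\zeta-a|,r\}\,|x-\zeta|^{5/4}}\lesssim r^{-1/4}.
\end{gather*}
On $C_1$ the map $\varphi_0$ is injective, has Jacobian at least $1/2$, and moves points by at most $\beta r$. Take $\alpha=x-\zeta$ and $\alpha'=x-\varphi_0(\zeta)$, and change variables by $\varphi_0$ in the term containing $\alpha'$. We obtain $|T_0u-Tu|\lesssim\beta^{1/4}$.

Fix $r$ so small that $|T_0u-Tu|<\varepsilon/4$, $\beta<t/16$ and $r<\varepsilon/8$. By Egorov's theorem there is a compact set $C_2\subset C_1\setminus P$ on which $\theta(\cdot,\rho)\to0$ uniformly, and for which $|T_0u-T_0(1_{C_2}u)|<\varepsilon/4$.

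\emph{The rational function.} Let $M$ be large, and then let $s$ be small. Choose a maximal $s$-separated set $\{c_j\}\subset C_2$, and a measurable partition of $C_2$ into sets $V_j\subset\overline D(c_j,s)$. Put
$$b_j=\varphi_0(c_j),\qquad\rho=Ms^2,\qquad R(x)=\sum_j\frac1{\pi(x-b_j)}\int_{V_j}u\,d\mu.$$
Let $X$ have the holes $H_i$ and $D(b_j,\rho/2)$. By \eqref{lip}, the $b_j$ are $0.9s$-separated and $\varphi_0(V_j)\subset\overline D(b_j,1.1s)$.

Let $x\in X$. Boundedly many $j$ have $|x-b_j|\le4s$. Each of them contributes at most $2\|u\|_\infty/M$ to $R(x)$, and $O(s)$ to $T_0(1_{C_2}u)(x)$. For any other $j$, the two contributions differ by $O(s^3|x-b_j|^{-2})$. Summing, we get
$$|R-T_0(1_{C_2}u)|\lesssim\|u\|_\infty\big(1/M+s\log(1/s)\big)\quad\text{on }X.$$
Fix $M$ so that this is less than $\varepsilon/4$ for all small $s$. This proves (1).

\emph{The new folds.} Put $\tilde h=h_0+\sum_jq_{c_j,\rho}$, which is admissible for small $s$. For any $z$, at most one $c_j$ lies in $D(z,s/2)$, and the sum of $|z-c_j|^{-1}$ over the others is $O(s^{-2})$. Since $\rho s^{-2}=M$ is fixed, Lemma \ref{fold}(1) and the choice of $C_2$ give, uniformly as $s\to0$,
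\begin{equation}\label{sum}
\varphi_{\tilde h}=\varphi_0+\sum_jd_{c_j,\rho}+o(\rho).
\end{equation}
If $|z-c_j|\le s/2$, then \eqref{lip} and \eqref{sum} imply
$$|\varphi_{\tilde h}(z)-b_j|\ge\max\{|z-c_j|,\rho\}-|z-c_j|/10-o(\rho)\ge0.8\rho.$$
For all other $z$ this distance is at least $0.45s-2\rho>\rho$. By \eqref{central}, $\varphi_{\tilde h}(\Omega)$ also stays at distance at least $tr/4$ from every $H_i$. Thus $\overline{\varphi_{\tilde h}(\Omega)}\subset X^\circ$.

The limit circle at $c_j$ has radius $\rho$ and centre $b_j+o(\rho)$. The one at $a_i$ has radius $\eta_i$ and centre within $tr/8$ of $a_i$. The same estimates give the rest of (2), with the discs $\overline D(a_i,(1-t/4)r_i)$ and $\overline D(b_j,2\rho)$ as the discs $\Delta$.

Finally let $p\in P$. By \eqref{central} and \eqref{lip}, $p$ is simple for $h_0$, and $\varphi_0(p)$ lies outside $\varphi_0(C_2)$ and outside the discs $\overline D(a_i,(1-t/4)r_i)$. The function $\tilde h-h_0$ tends to zero uniformly and is holomorphic on a fixed neighbourhood of $p$. So (3) holds for small $s$.
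\end{proof}

\begin{prop}\label{step}
Let $F$ be an admissible embedding, let $K\subset\Omega$ be compact, and suppose that $\inf_{\Omega\setminus K}|F|>r>0$. For any $\varepsilon>0$ and $r'>r$ there is an admissible embedding $\widetilde F$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\|\widetilde F-F\|_K<\varepsilon$;
\item $|\widetilde F|>r$ on $\Omega\setminus K$;
\item $\liminf_{z\to C}|\widetilde F(z)|>r'$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a bordered curve.} Let $L=r_1\B$, where $r<r_1<\inf_{\Omega\setminus K}|F|$. Cover $C$ by smooth Jordan domains $U_1,\dots,U_m\Subset\C$, each meeting $C$, whose closures are disjoint from each other and from $K$. Put $U=\bigcup U_j$ and $A=\PP^1\setminus U$, and fix a compact neighbourhood $A'\subset\Omega$ of $A$.

Write $F=\Phi(z,h_F(z))$, and pick density points $p_j\in U_j$ which are not centres of $h_F$. Apply Lemma \ref{unfold} to $h_F$ and $\{p_j\}$ with a very small error. Call the resulting admissible function $h$, and put $f(x)=\Phi(x,R(x))$. Then $f$ is a holomorphic embedding of a neighbourhood of $X$, and the following hold:
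\begin{itemize}
\item $h$ is adapted to $X$, and $\bigcup\Delta_i\cup\Cl(\varphi_h,C)\subset U\setminus A'$;
\item $\sup|h|<1$, and both $\sup|h|$ and $\|f-F\|_{A'}$ are as small as we wish;
\item $f(X\cap\overline U)\cap L=\emptyset$.
\end{itemize}
The changes in Steps 2 and 3 will preserve these properties.

\emph{Step 2: exposing points of $C$.} Put $x_j=\varphi_h(p_j)$. We choose holomorphic embeddings $\gamma_j\colon\overline{\mathbb D}\to\C^2$ with disjoint images, and numbers $\beta_j\in(0,1)$, such that:
\begin{itemize}
\item $\gamma_j(\overline{\mathbb D})$ meets $L\cup f(X)$ only at $\gamma_j(0)=f(x_j)$;
\item $\gamma_j'$ is nowhere a complex multiple of $f'(x_j)$;
\item the vertical line through $\gamma_j(\beta_j)$ meets $L\cup f(X)\cup\bigcup_i\gamma_i(\overline{\mathbb D})$ only at that point, and transversally.
\end{itemize}
To obtain them, draw disjoint arcs from the points $f(x_j)$, through the connected set $\C^2\setminus(L\cup f(X))$, to distant endpoints at which the last condition holds for the arcs. By general position their tangents satisfy the second condition. Approximate the arcs by polynomial ones, and parametrize thin neighbourhoods in their complexifications by $\overline{\mathbb D}$.

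For small $\tau>0$ define
$$f_\tau(x)=f(x)+\sum_j\Big[\gamma_j\Big(\frac\tau{x-x_j}\Big)-\gamma_j(0)\Big],\qquad x\in X_\tau=X\setminus\bigcup_jD(x_j,\tau).$$
We check that this is an embedding. The map $\Lambda_j(x,w)=f(x)+\gamma_j(w)-\gamma_j(0)$ is injective and has invertible differential on $\{x_j\}\times\overline{\mathbb D}$. So it is biholomorphic near $B_j\times\overline{\mathbb D}$ for a small closed disc $B_j$ about $x_j$. On $B_j\cap X_\tau$, the map $f_\tau$ is the graph $x\mapsto(x,\tau/(x-x_j))$ followed by an $O(\tau)$ perturbation of $\Lambda_j$, so it is an embedding there. Choose smaller concentric discs $B_j'$ such that the sets $\Lambda_j(B_j'\times\overline{\mathbb D})$ are pairwise disjoint and miss $L\cup f(X\setminus B_j^\circ)$. Off $\bigcup B_j'$ we have $f_\tau\to f$ in $\mathcal C^1$. Hence $f_\tau$ is an embedding for small $\tau$, and $f_\tau(X_\tau\cap\overline U)$ misses $L$.

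Fix $1<k<k'<\min_j1/\beta_j$, and apply Lemma \ref{add} with $\rho=k\tau$ and $k_j=1/(k\beta_j)$. For small $\tau$ the function $h^\rho$ is adapted to $X_\tau$, the new discs $\Delta$ being $\overline D(x_j,k'\tau)$. We also get points $e_j$, simple for $h^\rho$, with
$$y_j:=\varphi_{h^\rho}(e_j)=x_j+\tau/\beta_j+o(\tau)\ \in\ U_j\setminus\bigcup\Delta_i.$$
As $\tau\to0$, the curve $f_\tau(X_\tau)$ converges to $f(X)\cup\bigcup\gamma_i(\overline{\mathbb D})$. So every zero $x$ of $\pi_1f_\tau-\pi_1f_\tau(y_j)$ has $w=\tau/(x-x_j)$ close to $\beta_j$. In the variable $w$ we have $f_\tau\to\gamma_j$ near $\beta_j$. By Hurwitz's theorem $y_j$ is the only zero, and it has order one. The vertical line through $f_\tau(y_j)$ misses $L$.

Fix such a $\tau$. From now on write $X,f,h$ for $X_\tau,f_\tau,h^\rho$, and put $\varphi=\varphi_h$.

\emph{Step 3: a tube with poles.} Make $f$ inextendible by a $\mathcal C^1$-small change of $\pi_2f$. Let $X_1\Subset X^\circ$ be an open set, obtained by slightly enlarging the holes, which contains $A\cup\overline{\varphi(\Omega)}$. Since $X^\circ$ is an open Riemann surface, there is a holomorphic vector field $\nu\colon X^\circ\to\C^2$ along $f$, nowhere tangent to $f$, with $\pi_1\nu(y_j)=0$ for all $j$. For small $\alpha>0$ put
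$$g(z_1,z_2)=\Big(z_1,\ z_2+\sum_j\frac\alpha{z_1-\pi_1f(y_j)}\Big),\qquad\Theta(x,w)=g\big(f(x)+w\nu(x)\big),$$
and let $f^*=g\circ f$.

If $\delta_0$ is small, then $f(x)+w\nu(x)$ is injective on $X_1\times D(0,\delta_0)$. By Hurwitz's theorem it lies on the $j$-th polar line of $g$ exactly when $x=y_j$. So $\Theta$ is injective and holomorphic on $(X_1\setminus\{y_1,\dots,y_m\})\times D(0,\delta_0)$. Its first component is bounded, and
\begin{equation}\label{pole}
\pi_2\Theta(x,w)\to\infty\quad\text{as }x\to y_j,\text{ uniformly in }w.
\end{equation}
The polar lines miss $L$. Hence, for small $\alpha$ and $\delta_0$, the map $f^*$ is close to $f$ on $A$, we have $(f^*)^{-1}(L)\subset A^\circ$, and
\begin{equation}\label{avoid}
\Theta(x,w)\notin L\quad\text{whenever }x\in\overline U.
\end{equation}

Choose disjoint small closed discs $W_j$ about the $e_j$, disjoint from the discs of $h$. Since $e_j$ is simple, $\varphi(z)$ approaches $y_j$ only as $z\to e_j$. So there is $M$ with
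\begin{equation}\label{bound}
|\pi_2|<M\quad\text{on }L\cup f^*(A)\cup f^*\big(\Cl(\varphi,C\setminus\textstyle\bigcup W_j^\circ)\big).
\end{equation}
By \eqref{pole} there is an open and closed subset $C_0$ of $C$, containing $C\setminus\bigcup W_j^\circ$ and none of the $e_j$, such that
\begin{equation}\label{far}
|\pi_2\Theta(\varphi(z),w)|>M+1\quad\text{for }z\in C\setminus(C_0\cup\{e_1,\dots,e_m\}),\ |w|<\delta_0.
\end{equation}

The set $\Cl(\varphi,C_0)$ contains no $y_j$. Its part outside $\bigcup\Delta_i^\circ$ is totally disconnected, because $\varphi$ is holomorphic and nonconstant off the discs of $h$. So $y_j$ can be joined to $\partial U_j$ by an arc in $\overline{U_j}$ which misses $\Cl(\varphi,C_0)\cup\bigcup\Delta_i$.

Let $Q\subset X_1\cap U$ be a smoothly bounded compact neighbourhood of $\Cl(\varphi,C_0)$ which misses these arcs. Add to $Q$ every component of $X\setminus(A\cup Q)$ which meets neither $\partial X$ nor any $y_j$. The component adjoining $\partial U_j$ contains $y_j$, so $Q$ remains a compact subset of $X_1\cap U$.

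By Lemma \ref{convex}, the union of the disjoint sets $L\cup f^*(A)$ and $f^*(Q)$ is polynomially convex. Choose disjoint compact neighbourhoods $N_1$ and $N_2$ of these two sets with $N_1\cup N_2$ polynomially convex. We take $N_1\subset\{|\pi_2|<M\}$, and we take $N_2$ inside the image under $\Theta$ of $\{x\in U\}$. For small $\delta\in(0,\delta_0/2)$ define
$$\Xi(z,x)=\Theta(x,\delta(x-z)),\qquad G(z)=\Xi(z,\varphi(z))=\Theta(\varphi(z),\delta h(z)).$$
Fix $\delta$ so small that $\Theta$ maps $A\times\overline D(0,2\delta)$ into $N_1$ and $Q\times\overline D(0,2\delta)$ into $N_2$, and that $|\pi_2|<M$ on $\Cl(G,C\setminus\bigcup W_j^\circ)$. The last condition is possible by \eqref{bound}.

\emph{Step 4: moving the cluster set.} We find $\Psi\in\Aut\C^2$, arbitrarily close to $\id$ on $N_1$, with
\begin{equation}\label{out}
\Psi(\Cl(G,C))\cap r'\B=\emptyset.
\end{equation}

Consider finite unions $\Pi=\bigcup D_l\times E_l$ contained in $\{|x-z|\le2\}$. Here the $D_l\subset\C$ are disjoint points or closed Jordan domains. Each $E_l\subset Q$ is a closed round disc, or a round circle or closed annulus surrounding a hole. By Runge's theorem in each variable, $\Pi$ is holomorphically convex in $\C\times(\C\setminus\{\text{centres of holes}\})$. Holomorphic functions on this manifold define, through $\Xi^{-1}$, holomorphic functions near $N_2$. The Oka--Weil theorem on $N_1\cup N_2$ therefore shows that
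\begin{equation}\label{boxes}
N_1\cup\Xi(\Pi)\text{ is polynomially convex.}
\end{equation}

First let $\Pi$ be the union of the sets $\{a\}\times(\text{limit circle at }a)$, over the centres $a$ of $h$. Lemma \ref{move} gives an automorphism $\psi_1$, close to $\id$ on $N_1$, which takes $\Xi(\Pi)$ out of $r'\B$. Thicken these sets to boxes $D_a\times E_a$ whose images under $\psi_1\Xi$ still miss $r'\B$. Here $E_a$ is a thin annulus, and $D_a$ is a small closed Jordan domain about $a$ with $\partial D_a\subset\Omega$ and $\varphi(D_a\cap\Omega)\subset E_a$.

The function $\varphi$ is continuous near the compact set $C_0\setminus\bigcup D_a$ and maps it into $Q^\circ$. So its graph over this set is covered by finitely many further boxes $D_l\times E_l$, each biholomorphic to a closed bidisc, with all the $D_a$ and $D_l$ disjoint. By \eqref{boxes} and Lemma \ref{move}, there is an automorphism $\psi_2$, close to $\id$ on $\psi_1(N_1\cup\bigcup\Xi(D_a\times E_a))$, which takes the sets $\psi_1\Xi(D_l\times E_l)$ out of $r'\B$. Consequently $\Cl(G,C_0)$ misses the compact set
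$$B=(\psi_2\psi_1)^{-1}(r'\B).$$

It remains to move the unbounded part. The function $\pi_2G$ is holomorphic on $W_j\setminus\{e_j\}$ and has a pole at $e_j$. Hence
$$Z=\bigcup_j\pi_2G\big(C\cap W_j\setminus\{e_j\}\big)$$
is closed and totally disconnected in $\C$. Also $\pi_2(\Cl(G,C))\subset\overline D(0,M)\cup Z$. Choose a compact, relatively open subset $Z'$ of $Z$ with $Z\cap\overline D(0,M)\subset Z'\subset D(0,M+1)$. Choose $M'>M+1$ with $B\subset M'\B$. The compact sets
$$Z_0=\overline D(0,M)\cup Z',\qquad Z_1=(Z\setminus Z')\cap\overline D(0,M')$$
are disjoint, and their union has connected complement. By Runge's theorem there is a polynomial $p$ which is very small on $Z_0$ and satisfies $|p|>M'+\sup|\pi_1G|$ on $Z_1$. Put $\psi_3(z_1,z_2)=(z_1+p(z_2),z_2)$.

By \eqref{far}, the points of $\Cl(G,C)$ over $Z_0$ belong to $\Cl(G,C_0)$, and $\psi_3$ moves them too little to reach $B$. The images of the points over $Z_1$ have $|z_1|>M'$. All other points have $|z_2|>M'$. So $\Psi=\psi_2\psi_1\psi_3$ satisfies \eqref{out}. It is close to $\id$ on $N_1$, since $\pi_2(N_1)\subset Z_0$.

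\emph{Step 5: removing the poles.} Apply Lemma \ref{add} to $h$ at the simple points $e_j$, and set
$$\widetilde F(z)=\Psi\Theta\big(z+h^\rho(z),\ \delta h^\rho(z)\big).$$
For small $\rho$, the closure of $\varphi_{h^\rho}(\Omega)$ lies in $X_1\setminus\{y_1,\dots,y_m\}$, and $\sup|h^\rho|<1$. So $(z,w)\mapsto\Psi\Theta(z+w,\delta w)$ is injective and holomorphic near $\Gamma_{h^\rho}$. Thus $\widetilde F$ is an admissible embedding.

Since $\Psi$ is proper, \eqref{pole} shows that the set $\{|\Psi\Theta|>r'\}\cup\bigcup_j\{x=y_j\}$ is open in $X_1\times D(0,\delta_0)$. By \eqref{out} it contains the compact set $\Cl((\varphi,\delta h),C)$. As $h^\rho\to h$ uniformly, it contains $\Cl((\varphi_{h^\rho},\delta h^\rho),C)$ for small $\rho$. This proves (c).

Now let $z\in\Omega$ and $x=\varphi_{h^\rho}(z)$. Suppose first that $x\in A$, which is the case for all $z\in K$. Then $z\in A'$, and each of the points $\widetilde F(z)$, $f^*(x)$, $F(x)$, $F(z)$ is as close to the next as we wish, uniformly in $z$. This gives (a), and it gives (b) for such $z$. If $x\in U$, then $\widetilde F(z)\notin\Psi(L)$ by \eqref{avoid}. Since $\Psi$ is close to $\id$ on $L$, we have $\Psi(L)\supset r\B$, and (b) follows.
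\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{The Induction Scheme}
Let $a$ be a density point and $h=q_{a,\rho}$. For small $\rho$ we have $|\varphi_h-a|\ge\rho/2$ on $\Omega$. Hence
$$F_1(z)=\Big(\frac c{z+h(z)-a},\ h(z)\Big)$$
is an admissible embedding. If $c$ is large, there is a compact set $K_1\subset\Omega$ with $\inf_{\Omega\setminus K_1}|F_1|>1$. Put $K_0=\emptyset$ and $\eta_1=1$.

The hypothesis $I_n$ is that, for $k\le n$, we have admissible embeddings $F_k$, compact sets $K_k\subset\Omega$ and numbers $\eta_k\in(0,1]$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $K_{k-1}\subset K_k^\circ$ and $\inf_{\Omega\setminus K_k}|F_k|>k$. For $k\ge2$, $K_k$ contains $\{\dist(\cdot,C)\ge1/k\}$.
\item Every holomorphic map $\Omega\to\C^2$ within $\eta_k$ of $F_k$ on $K_k$ is injective and immersive on $K_{k-1}$.
\item For $k<n$ we have $|F_{k+1}|>k$ on $\Omega\setminus K_k$, and $\|F_{k+1}-F_k\|_{K_k}<2^{-k}\min_{j\le k}\eta_j$.
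\end{enumerate}
We have just verified $I_1$.

\subsection{Passing from $I_n$ to $I_{n+1}$}
Proposition \ref{step}, with $r=n$ and $r'=n+1$, gives $F_{n+1}$ satisfying (iii). By part (c) of the proposition, any sufficiently large $K_{n+1}$ satisfies (i). Since $F_{n+1}$ is an injective immersion, the Cauchy estimates give $\eta_{n+1}$ as in (ii).

\subsection{Proof of Theorem \ref{main}}
The sets $K_n$ exhaust $\Omega$. By (iii), the maps $F_n$ converge locally uniformly to a holomorphic map $F$ with $\|F-F_n\|_{K_n}<\eta_n$ for every $n$. By (ii), $F$ is an injective immersion. On $K_{n+1}\setminus K_n$ we have $|F|>|F_{n+1}|-1>n-1$, so $F$ is proper. \qed

\section{Proof of Theorem \ref{genus}}\label{sec:genus}

The sphere was used to form the sum $z+w$, and to have global functions with given singular parts. We supply substitutes for both, and then go through the places where they enter.

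\subsection{Addition}
The set $C$ lies in a smoothly bounded disc $V\subset Y$. By Runge's theorem there is a meromorphic function $\xi$ on $Y$ which is a holomorphic coordinate near $\overline V$. We identify $V$ with $\xi(V)\subset\C$. Let $E$ be the line bundle whose holomorphic sections are the functions vanishing to order $k$ at each point where $\xi$ takes a finite value with multiplicity $k\ge2$. Over $V$ it is $V\times\C$.

For small $w\in E_z$, let $z\oplus w$ be the point near $z$ with $\xi(z\oplus w)=\xi(z)+w$. Where $\xi=c+t^k$ and $w=t^k\omega$, this means $t(1+\omega)^{1/k}$. Where $\xi=t^{-k}$, it means $t(1+t^kw)^{-1/k}$. These formulas show that $(z,w)\mapsto(z\oplus w,w)$ is biholomorphic near the zero section of $E$. Over $V$ we have $z\oplus w=z+w$.

\subsection{Singular parts}
Fix a disc $V'$ with $C\subset V'\Subset V$. Let $\chi$ be holomorphic off a compact subset of $V'$ in $\PP^1$, with $\chi(\infty)=0$, and put $\|\chi\|=\sup_{\PP^1\setminus V'}|\chi|$. The Cousin problem with singular part $\chi$ has an obstruction $[\chi]$ in the finite-dimensional space $H^1(Y,E)$. If $[\chi]=0$, it has a solution $\chi^\sharp$, depending linearly on $\chi$, such that
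\begin{equation}\label{sharp}
|\chi^\sharp-\chi|\lesssim\|\chi\|\ \text{ on }V,\qquad|\chi^\sharp|\lesssim\|\chi\|\ \text{ on }Y\setminus V.
\end{equation}

Let $u$ range over the bounded functions supported in a given subset of $C$ of positive area. Then the classes $[Tu]$ fill $H^1(Y,E)$. This follows from Serre duality, since a holomorphic $E^*$-valued $1$-form which vanishes on a set of positive area is zero.

Let $D_*\subset V'$ be a closed disc centred at a point of $C$. For any $\chi$ we can thus choose a bounded function $u_*$, supported in $C\cap D_*$ and linear in $[\chi]$, with $[\chi+Tu_*]=0$. Set $\chi^\sharp=(\chi+Tu_*)^\sharp$. Then \eqref{sharp} holds for all $\chi$, with a constant depending on $D_*$.

\subsection{The induction}
Call a holomorphic section $h$ of $E$ over $Y\setminus C$ admissible if on $V$ it is the sum of an admissible function, a term $Tu_*$ as above, and a holomorphic function. We require $D_*$ to be disjoint from the other discs, and we count it as a disc of $h$ without a centre. In the definition of adaptedness it has its own disc $\Delta$, but no hole. For small $h$ put $\varphi_h(z)=z\oplus h(z)$. Admissible embeddings are defined as before, with $\Gamma_h\subset E$. Simple points are defined using any Riemannian distance on $Y$.

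\emph{Lemma \ref{add}.} Replace the added folds by their $\sharp$-versions, with the same $D_*$. By Lemma \ref{fold}(1) and \eqref{sharp}, this adds a term $O(\rho^2)$ which is holomorphic near the $p_j$. The proof is unchanged.

\emph{Lemma \ref{unfold}.} Let $\chi$ be the singular part of $h$ on $V$, so that $[\chi]=0$. Independently of $\varepsilon$, fix bounded functions $u^1,\dots,u^n$, supported in $C$ away from the centres, whose classes $[Tu^k]$ form a basis of $H^1(Y,E)$. Include the old function $u_*$ in $u$.

Before choosing $r$, choose a new disc $D_*$ whose concentric double $2D_*$ avoids $P$ and the centres. Take it so small that $2D_*$ has diameter less than $\varepsilon$, and that deleting $2D_*$ from the supports of $u$ and the $u^k$ changes their transforms by less than $\varepsilon$. Delete $2D_*$ from $C_1$ as well.

Now use $h_0^\sharp$ and $\tilde h^\sharp$ in place of $h_0$ and $\tilde h$. Lemma \ref{fold}(1) gives
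$$\|h_0\|=O(r^2),\qquad\|\tilde h-h_0\|=o(s^{-2}\rho^2)=o(\rho).$$
So \eqref{central}, \eqref{lip} and \eqref{sum} remain true on $V$, and $Y\setminus V$ is mapped far from the holes. This gives (2) and (3), with $\frac32D_*$ as the additional disc $\Delta$.

Apply the same discretization to $u$ and to each $u^k$. It gives rational functions $R_0$ and $R^k$, with poles among the $b_j$, which are within $O(\varepsilon)$ of $\chi$ and $Tu^k$ off the holes. For small $\varepsilon$ there are then numbers $t_k=O(\varepsilon)$ with $[R_0-\sum t_kR^k]=0$. The section
$$R=h+\Big(R_0-\sum t_kR^k-\chi\Big)^\sharp$$
is meromorphic on $Y$, with poles among the $b_j$. It satisfies $R-h=O(\varepsilon)$ on $X$. The constant does not depend on $D_*$, since the class in the bracket vanishes. As $\varepsilon$ is arbitrary, this gives (1).

\emph{Proposition \ref{step}.} Take $U\Subset V'$ and $A=Y\setminus U$. In Step 2, replace $1/(x-x_j)$ by a meromorphic function near $X$ with this principal part and no other pole. This changes the argument of $\gamma_j$ by $O(\tau)$, which is harmless. In Step 3, a function with natural boundary $\partial X$ is obtained from the planar gap series by solving a Cousin problem near $X$. The bundle $E$ is trivial over $X^\circ$, so we may take $w\in E_x$ and let $\nu$ be a section of $\operatorname{Hom}(E,\C^2)$. The sets $Q$ and $\Pi$ lie over $U$, so Step 4 is unchanged. In Step 5, write $\oplus$ for $+$.

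\emph{The first embedding.} Let $f_0\colon Y\setminus P_0\to\C^2$ be the given injective immersion. Take $D_*$ disjoint from $P_0$ and put $h=(\sum_{a\in P_0}q_{a,\rho})^\sharp$. For small $\rho$, Lemma \ref{fold}(1) and \eqref{sharp} show that $\varphi_h(Y\setminus C)$ is relatively compact in $Y\setminus P_0$. Let $\nu$ be a holomorphic section of $\operatorname{Hom}(E,\C^2)$ over $Y\setminus P_0$ which is nowhere tangent to $f_0$. For small $\delta>0$, the map
$$\Phi(z,w)=f_0(z\oplus w)+\delta w\,\nu(z\oplus w)$$
is injective and holomorphic near $\Gamma_h$. It gives a bounded admissible embedding, which we translate so that it misses $2\B$. The induction of Section \ref{sec:proof} now yields a proper holomorphic embedding of $Y\setminus C$. \qed

\end{document}
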